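\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand*{\QEDB}{\hfill\ensuremath{\square}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Sharp bounds on the order of regular graphs with fixed second largest eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $v(k,\lambda)$ for the largest order of a connected $k$-regular graph whose second largest eigenvalue does not exceed $\lambda$. For every real $\lambda\geq1$, we show that $v(k,\lambda)=2k+2\lfloor\lambda^2/4\rfloor+2$ for all $k$ above an explicit bound. This includes the values of $\lambda$ left open in a recent theorem of Gupta. We also show that $\lambda^2/2<v(k,\lambda)-2k<2\lambda^2+1$ as soon as $k\geq\lambda(\lambda+1)(4\lambda^2+4\lambda-1)$, and that this range of $k$ is asymptotically best possible. For the lower bound, we prove that simple $d$-regular bipartite Ramanujan graphs of order $2N$ exist for all $N\geq d(d-1)$.
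\end{abstract}

\textbf{Keywords} : second largest eigenvalue, Ramanujan graph, equiangular lines, generalized polygon

\textbf{AMS classification} : 05C50, 05C35, 05C48

\section{Introduction}

All graphs in this paper are simple, and $\lambda_2(G)$ denotes the second largest eigenvalue of the adjacency matrix $A_G$ of a graph $G$. Write $v(k,\lambda)$ for the largest order of a connected $k$-regular graph $G$ with $\lambda_2(G)\leq\lambda$. For $k\geq3$, this number is finite exactly when $\lambda<2\sqrt{k-1}$ \cite{Alon,MSS1}.

Yang and Koolen \cite{YK} showed that $2k+2\leq v(k,\lambda)\leq 2k+C(\lambda)$ for positive integers $\lambda$ and $k>\lambda^2/4+1$, where $C(\lambda)$ comes from a Ramsey number. They conjectured that $\limsup_{k\to\infty}(v(k,\lambda)-2k)=2\lambda$. Gupta disproved this for $\lambda\geq4$ with the following result.

\begin{theorem}\label{gupta}{\rm \cite{Gupta}}
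Let $\lambda\geq1$ be a real number and let $s=\lfloor\lambda^2/4\rfloor+1$. Then $v(k,\lambda)\leq2k+2s$ for all sufficiently large $k$, with equality for infinitely many $k$. Equality holds for all sufficiently large $k$ if $\lambda$ is not of the form $2\sqrt{d-1}$ for an integer $d\geq3$.
\end{theorem}

The excluded values contain all even integers $\lambda\geq4$, and the theorem does not say how large $k$ must be. For $k>\lambda^3>1$, Gupta also derived from an inequality of Balla \cite{Balla} an explicit upper bound of the form $2k+4\lambda^3+6\lambda^2+O_\lambda(1/k)$.

We remove the exceptions, and we find the point from which $v(k,\lambda)-2k$ is quadratic in $\lambda$. Throughout the paper, we put
$$n_0=2\lambda(\lambda+1)(4\lambda^2+4\lambda-1),\qquad \Delta=\frac{4\lambda^2+2\lambda+1}{3}.$$

\begin{theorem}\label{main}
Let $\lambda\geq1$ be a real number, let $s=\lfloor\lambda^2/4\rfloor+1$, and let $k>\lambda^2/4+1$ be an integer.
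\begin{enumerate}[(i)]
\item If $k\geq s(s-2)$, then $v(k,\lambda)\geq2k+2s$.
\item If $k>\Delta$, then $v(k,\lambda)\leq\max\{n_0,\ 2k+\lceil2\lambda^2\rceil\}$.
\item Let $m\geq3$ be an integer with $\lambda\leq2\sqrt{s}\cos(\pi/m)$. If $k\geq25m^3\Delta^{m-1}$, then $v(k,\lambda)=2k+2s$.
\end{enumerate}
\end{theorem}

An integer $m$ as in (iii) always exists, because $\lambda<2\sqrt s$. If $\lambda$ is an integer, then $m=3\lambda$ works, because $4s\geq\lambda^2+3$ and $\tan\frac{\pi}{3\lambda}\leq\frac{\sqrt3}{\lambda}$. Parts (i) and (ii) give
$$\lambda^2/2<v(k,\lambda)-2k<2\lambda^2+1\qquad\text{for all }k\geq n_0/2=(4+o(1))\lambda^4 .$$
The constant $4$ cannot be lowered. When $\lambda$ is a power of $2$, there is a valency $k=(4-o(1))\lambda^4$ with $v(k,\lambda)-2k>4\lambda^3$ (Lemma \ref{mub}).

Between the ranges of (ii) and (iii), we obtain two further infinite families of exact values.

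\begin{theorem}\label{polygon}
For every sufficiently large prime power $q$,
\begin{align*}
v(q^3+q^2,\sqrt{2q})&=2(q^3+q^2+q+1),\\
v(q^5+q^4+q^3+q^2,\sqrt{3q})&=2(q^5+q^4+q^3+q^2+q+1).
\end{align*}
\end{theorem}

These results rest on two propositions. The first one gives the lower bound.

\begin{proposition}\label{ram}
Let $d\geq3$ and $N\geq d(d-1)$ be integers. Then there exists a simple $d$-regular bipartite graph $H$ of order $2N$ with $\lambda_2(H)\leq2\sqrt{d-1}$.
\end{proposition}

For the second one, recall that \emph{switching} a graph with respect to a partition $V_1\cup V_2$ of its vertex set interchanges the edges and the non-edges between $V_1$ and $V_2$. One of the parts may be empty.

\begin{proposition}\label{tool}
Let $\lambda\geq1$, and let $G$ be a $k$-regular graph of order $n>\max\{2k,n_0\}$ with $\lambda_2(G)\leq\lambda$. Then $G$ can be switched to a graph $F$ such that
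\begin{enumerate}[(i)]
\item the maximum degree $\Delta_F$ of $F$ is at most $\Delta$,
\item $z^TA_Fz\leq\lambda\|z\|^2$ for every vector $z$ orthogonal to the all-ones vector $\one$.
\end{enumerate}
\end{proposition}

\begin{remark}
(i) Marcus, Spielman and Srivastava \cite{MSS4} found bipartite Ramanujan multigraphs of all sizes. Multiple edges are of no use here, since we take bipartite complements. The coverings of Hall, Puder and Sawin \cite{HPS} are simple, but require $N$ to have a suitable divisor. Bipartite doubles of the graphs of Huang, McKenzie and Yau \cite{HMY} give Proposition \ref{ram} when $N$ is sufficiently large and $dN$ is even.

(ii) Proposition \ref{tool} with $\lambda^3+\frac32\lambda^2+\frac32\lambda$ in place of $\Delta$ is due to Balla \cite{Balla}, in the formulation of \cite{Gupta}. Our proof uses his method; see also Ge and Liu \cite{GL} for two special values of $\lambda$. The plan of switching $G$ and then applying the work of Jiang \cite{Jiang} to $F$ is Gupta's. We follow it, with estimates that are precise enough to give Theorem \ref{polygon}.
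\end{remark}

Section 2 collects what we need on equiangular lines and random matchings. Section 3 contains the proofs of both propositions and an Alon--Boppana type estimate for $F$. Known constructions are recalled in Section 4, and Theorem \ref{main} is proved in Section 5. Section 6 treats intermediate valencies and contains the proof of Theorem \ref{polygon}. In Section 7, we show that $v(k,2)=2k+4$ for all $k\geq136$.

\section{Equiangular lines and random matchings}

\subsection{Equiangular lines}

Put $a=2\lambda+1$ and $b=a^2-1=4\lambda(\lambda+1)$, so that $n_0=b(b-1)/2$. Let $G$ be a $k$-regular graph of order $n>2k$ with $\lambda_2(G)\leq\lambda$, and let
$$P=2\lambda I+J-2A_G ,$$
where $J$ is the all-ones matrix. Then $P\one=(n-2k+2\lambda)\one$, and $P$ is positive semidefinite. So $P$ is the Gram matrix of vectors $p_1,\dots,p_n$ with $\|p_i\|^2=a$ and $\langle p_i,p_j\rangle=\pm1$ for $i\neq j$. Negating some of the $p_i$ amounts to switching $G$.

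Let $\mu$ be the largest eigenvalue of $P$, and let $t$ be an eigenvector for $\mu$ with $\|t\|^2=\mu$. Then $e=\mu^{-1}\sum_jt_jp_j$ is a unit vector with $\langle p_i,e\rangle=t_i$ for all $i$.

The next lemma is Balla's projection inequality.

\begin{lemma}\label{bessel}{\rm \cite{Balla}}
Let $u$ be a vector, and let $y_j=t_j\langle p_j,u\rangle$. Then
$$\sum_jy_j^2-\frac{1}{n+b}\Big(\sum_jy_j\Big)^2\leq\frac b2\big(\|u\|^2+\langle u,e\rangle^2\big).$$
\end{lemma}

\begin{proof}
For the trace inner product, the matrices $p_jp_j^T$ have Gram matrix $bI+J$, with inverse $\frac1b(I-\frac{1}{n+b}J)$. The matrix $X=\frac12(ue^T+eu^T)$ has inner product $y_j$ with $p_jp_j^T$. So its projection onto the span of these matrices has squared norm $y^T(bI+J)^{-1}y$. This is at most $\|X\|^2=\frac12(\|u\|^2+\langle u,e\rangle^2)$.
\end{proof}

\subsection{Random matchings}

We quote two results on interlacing families.

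\begin{theorem}\label{inter}{\rm \cite[Section 3]{MSS4}}
Let $A_1,\dots,A_l$ be real symmetric matrices of the same size. Let $\Pi_1,\dots,\Pi_l$ be independent random permutation matrices, each of which permutes a prescribed set of coordinates uniformly and fixes the others. Put $A=\sum_i\Pi_iA_i\Pi_i^T$. Then $\E\det(xI-A)$ has only real roots, and with positive probability the second largest eigenvalue of $A$ is at most the second largest of these roots.
\end{theorem}

\begin{theorem}\label{cover}{\rm \cite{HPS}}
Let $H_0$ be a connected $d$-regular graph with $d\geq3$ and $\lambda_2(H_0)\leq2\sqrt{d-1}$. For every positive integer $r$, there is an $r$-fold covering $H$ of $H_0$ with $\lambda_2(H)\leq2\sqrt{d-1}$.
\end{theorem}

For a set $S$ of coordinates, let $\widehat S$ be its characteristic vector divided by $\sqrt{|S|}$, and let $S^0$ be the space of vectors supported on $S$ with sum zero. Let $L$ and $R$ be disjoint sets of the same size. A perfect matching between them has adjacency matrix $B+B^T$, where $B=\widehat L\widehat R^T+W$, and $W$ maps $R^0$ isometrically onto $L^0$ and vanishes on the orthogonal complement of $R^0$. The following lemma is a form of the quadrature arguments of \cite{HPS,MSS4}.

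\begin{lemma}\label{quad}
Choose the matching uniformly at random, and fix orthonormal bases of $L^0$ and $R^0$. For any fixed matrix $M$, the number $\E\det(M-W-W^T)$ does not change if $W$ is replaced by a uniformly random signed permutation matrix with respect to these bases.
\end{lemma}

\begin{proof}
Let $l=|L|-1$, and regard $W$ as an $l\times l$ matrix. The determinant is a fixed linear combination of products $W_{S,T}W_{S',T'}$ of two minors of $W$. We claim that in both models such a product has expectation $\binom{l}{|S|}^{-1}$ if $(S,T)=(S',T')$, and $0$ otherwise.

For signed permutations, changing the sign of a row or a column gives the value $0$, and $\E W_{S,T}^2$ is the probability that $T$ is mapped to $S$. For matchings, $W$ is a fixed orthogonal matrix times the standard representation of a uniformly random permutation of $R$. The exterior powers of this representation are absolutely irreducible and pairwise inequivalent. So the claim is given by Schur's orthogonality relations, which are not affected by the fixed orthogonal factor.
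\end{proof}

Let $\Gamma$ be a graph with real vertex weights $D_v$ and real edge weights $w_{uv}$. For $U\subseteq V(\Gamma)$, define
$$\mathcal M(U)=\sum_M\ \prod_{uv\in M}(-w_{uv}^2)\prod_{v\in U\setminus V(M)}D_v,$$
where $M$ runs over the matchings of $\Gamma$ inside $U$. We need a weighted version of the argument of Heilmann and Lieb \cite{HL}.

\begin{lemma}\label{match}
Let $q>0$. Suppose that there are numbers $e_v>0$ for the vertices, and $c_{vu}\geq0$ for the ordered pairs of adjacent vertices, such that
$$\sqrt q\,D_v\geq e_v+\sum_{u\sim v}c_{vu}\qquad\text{and}\qquad c_{vu}(e_u+c_{uv})\geq q\,w_{uv}^2 .$$
Then $\mathcal M(U)>0$ for all $U$, and for every $v\in U$,
$$\sqrt q\,\frac{\mathcal M(U)}{\mathcal M(U-v)}\geq e_v+\sum_{u\sim v,\ u\notin U}c_{vu}.$$
\end{lemma}

\begin{proof}
We use induction on $|U|$, starting from $\mathcal M(\emptyset)=1$. We have
$$\mathcal M(U)=D_v\mathcal M(U-v)-\sum_{u\sim v,\ u\in U}w_{uv}^2\mathcal M(U-v-u).$$
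By induction, $\sqrt q\,w_{uv}^2\mathcal M(U-v-u)/\mathcal M(U-v)\leq q\,w_{uv}^2/(e_u+c_{uv})\leq c_{vu}$. Both assertions follow.
\end{proof}

\section{Main tools}

\subsection{Simple bipartite Ramanujan graphs}

We use a random graph which lies between a covering of $K_{d,d}$ and a covering of $K_{d+1,d+1}$ minus a perfect matching.

\vspace{0.2cm}
\noindent{\bf Proof of Proposition \ref{ram}.}
Write $N=dr+t$ with $0\leq t\leq d-1$. Then $t\leq r$. If $t=0$ or $t=r$, we apply Theorem \ref{cover} to one of the two graphs just mentioned. So assume that $0<t<r$, and put
$$q=d-1,\qquad\varepsilon=t/r,\qquad\eta=1-\varepsilon.$$

Split a set of $N$ vertices into sets $X_1,\dots,X_d,Z$ of size $t$ and sets $Y_1,\dots,Y_d$ of size $r-t$, and let $Q_i=X_i\cup Y_i$. Take a second copy of these vertices, marked by primes. Let $H$ be the union of independent, uniformly random perfect matchings between the pairs
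$$(Q_i,Q_j')\ \ (i\neq j),\qquad(Y_i,Y_i'),\qquad(X_i,Z'),\qquad(Z,X_i').$$
Every vertex lies in $d$ of these pairs, and no two of the matchings can share an edge. Hence $H$ is simple, bipartite and $d$-regular.

Let $A^\circ=A_H-\frac1rA_{K_{N,N}}$. Passing from $A_H$ to $A^\circ$ only replaces the trivial eigenvalues $\pm d$ by $\mp\varepsilon$. So
$$(x^2-\varepsilon^2)\,\E\det(xI-A_H)=(x^2-d^2)\,\E\det(xI-A^\circ).$$
We will show that
\begin{equation}\label{goal}
\E\det(xI-A^\circ)>0\qquad\text{for all }x\geq2\sqrt q.
\end{equation}
Then the simple root $d$ is the only root of $\E\det(xI-A_H)$ in $[2\sqrt q,\infty)$, and Theorem \ref{inter} gives the proposition. Fix $x\geq2\sqrt q$.

First, we change the basis. Let $f_i=\widehat Q_i$, $h_i=\sqrt\eta\,\widehat X_i-\sqrt\varepsilon\,\widehat Y_i$ and $z=\widehat Z$, so that
$$\widehat X_i=\sqrt\varepsilon f_i+\sqrt\eta\,h_i,\qquad\widehat Y_i=\sqrt\eta f_i-\sqrt\varepsilon\,h_i.$$
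Choose orthonormal bases of the spaces $X_i^0$, $Y_i^0$ and $Z^0$, and call their members \emph{ordinary}. Do the same on the primed side. All these vectors together form an orthonormal basis of $\mathbb R^{2N}$. The space $Q_i^0$ is spanned by $h_i$ and the ordinary vectors of $X_i^0$ and $Y_i^0$.

Decompose each matching as in Section 2.2. The terms $\widehat L\widehat R^T$, their transposes and $-\frac1rA_{K_{N,N}}$ make up the non-random part of $A^\circ$. Up to symmetry, its nonzero entries in the new basis are as follows.
$$\begin{array}{c|c|c|c|c}
f_if_i'&f_ih_i',\ h_if_i'&h_ih_i'&h_iz',\ zh_i'&zz'\\ \hline
-\varepsilon&-\sqrt{\varepsilon\eta}&\varepsilon&\sqrt\eta&-\varepsilon
\end{array}$$
Applying Lemma \ref{quad} to one matching at a time, we replace the terms $W$ by independent random signed permutation matrices. It suffices to prove \eqref{goal} with the permutations fixed and only the signs random. The random part is then a simple graph on the basis vectors, whose edges carry independent uniform signs. We call these edges \emph{signed}. An ordinary vector lies on $d$ signed edges, each $h_i$ and each $h_i'$ lies on $q$ of them, and the other basis vectors lie on none.

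Next, we eliminate all $f_i$ and $f_i'$ by taking a Schur complement. This gives
$$\det(xI-A^\circ)=(x^2-\varepsilon^2)^d\det(D-w),$$
where $D$ is diagonal and $w$ has zero diagonal. Here $D_v=x-\varepsilon\eta x/(x^2-\varepsilon^2)$ if $v$ is some $h_i$ or $h_i'$, and $D_v=x$ otherwise. The entries of $w$ are the remaining entries of $A^\circ$, except that the entry at $h_ih_i'$ becomes
$$\alpha=\varepsilon-\frac{\varepsilon^2\eta}{x^2-\varepsilon^2}\in[0,\varepsilon].$$

Let $\Gamma$ be the weighted graph given by $D$ and $w$, with the edge $zz'$ deleted. Let $V$ be its vertex set, and put $U_0=V-z-z'$, $U_i=U_0-h_i-h_i'$ and $U_{ij}=U_i\cap U_j$ for $1\leq i,j\leq d$. In the expansion of $\det(D-w)$, a term which uses some signed edge exactly once has expectation zero. The only cycles without signed edges are $z'h_ih_i'z$ and $z'h_ih_i'zh_j'h_j$, and they all contain $z$. Therefore
\begin{equation}\label{expand}
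\E\det(D-w)=\mathcal M(V)-\varepsilon^2\mathcal M(U_0)+2\varepsilon\eta\alpha\sum_{i=1}^d\mathcal M(U_i)-2\eta^2\alpha^2\sum_{1\leq i<j\leq d}\mathcal M(U_{ij}).
\end{equation}

Now we apply Lemma \ref{match} to $\Gamma$. Define three numbers in $[0,1]$ by
$$\gamma_1=\varepsilon-\frac{\varepsilon\eta}3,\qquad\gamma_2=\eta-\frac{\varepsilon\eta}3,\qquad\gamma_3=\frac{1+2\eta}{2+\eta}\leq1-\frac\varepsilon3 .$$
Put $c_{uv}=1$ on the signed edges. Put $c_{h_ih_i'}=\gamma_1$, $c_{h_iz'}=\gamma_2$ and $c_{z'h_i}=\gamma_3$, and likewise with the two sides interchanged. Put $e_z=e_{z'}=2q-d\gamma_3\geq q-\eta$, and $e_v=q-1$ for all other $v$.

The first hypothesis of the lemma is clear for $z$, $z'$ and the ordinary vectors. For $h_i$ and $h_i'$, it follows from
$$\sqrt q\,D_{h_i}\geq2q-\frac{2q}{4q-1}\,\varepsilon\eta\geq2q-\frac23\varepsilon\eta=(q-1)+q+\gamma_1+\gamma_2 .$$
The second hypothesis is clear on the signed edges. On the other edges it follows from
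$$\gamma_2(e_z+\gamma_3)=q\eta,\qquad\gamma_1(q-1+\gamma_1)\geq q\varepsilon^2,\qquad\gamma_3(q-1+\gamma_2)\geq q\eta .$$
The equality holds because $\gamma_2(2-\gamma_3)=\eta$. The two inequalities hold because $q-1+\gamma\geq q(1+\gamma)/2$ for $q\geq2$ and $\gamma\leq1$, while
$$\gamma_1(1+\gamma_1)-2\varepsilon^2=\frac{\varepsilon\eta^2(\varepsilon+6)}9\geq0,\qquad\gamma_3(1+\gamma_2)-2\eta=\frac{\varepsilon^2(2\eta+3)}{3(2+\eta)}\geq0 .$$

So all values of $\mathcal M$ are positive, and
$$\frac{\mathcal M(V)}{\mathcal M(U_0)}\geq\frac{(q-\eta)^2}{q}\geq\frac{(1+\varepsilon)^2}2>\frac12+\varepsilon^2 .$$
Suppose that $U\subseteq U_0$ contains $h_i$ and $h_i'$. Deleting them in turn and using $\gamma_1+\gamma_2\geq5/6$, we get
$$\frac{\mathcal M(U-h_i-h_i')}{\mathcal M(U)}\leq\frac{\sqrt q}{q-1}\cdot\frac{\sqrt q}{q-1+\gamma_1+\gamma_2}\leq\frac{12}{11(q-1)} .$$
Since $\eta\alpha\leq1/4$ and $dq\leq6(q-1)^2$, the last term of \eqref{expand} has absolute value at most $\frac6{16}(\frac{12}{11})^2\mathcal M(U_0)<\frac12\mathcal M(U_0)$. Hence \eqref{expand} is positive, and \eqref{goal} holds. \QEDB

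\subsection{Switching to a sparse graph}

We start with a lemma on stars.

\begin{lemma}\label{star}
Let $0\leq w<1/(\lambda+2)$. If a graph $F$ satisfies $y^TA_Fy\leq\lambda\|y\|^2+w(\one^Ty)^2$ for all nonnegative vectors $y$, then
$$\Delta_F\leq\frac{\lambda(\lambda+w)}{1-(\lambda+2)w}.$$
\end{lemma}

\begin{proof}
Take a vertex of degree $D>0$. Let $y$ be $c=(1-w)D/(\lambda+w)$ at this vertex, $1$ at its neighbors and $0$ elsewhere. Then $2cD\leq\lambda(c^2+D)+w(c+D)^2$. This simplifies to $(1-w)^2D\leq(\lambda+w)(\lambda+wD)$, which is the required bound.
\end{proof}

\noindent{\bf Proof of Proposition \ref{tool}.}
We use the notation of Section 2.1. Negate those $p_i$ for which $t_i<0$, and let $F$ be the switched graph. The new vectors have Gram matrix $2\lambda I+J-2A_F$. This matrix is positive semidefinite, which gives (ii).

Lemma \ref{bessel} with $u=p_i$ reads
$$\mu+bt_i^2-\frac{\mu^2t_i^2}{n+b}\leq\frac b2(a+t_i^2).$$
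With $\sigma=\mu/(n+b)$ and $\xi=ab/(2(n+b))$, this becomes
\begin{equation}\label{coord}
t_i^2(\sigma^2-\xi/a)\geq\sigma-\xi .
\end{equation}
Since $\operatorname{tr}P=an$ and $\operatorname{tr}P^2=n(n+b)$, we have $1/a\leq\sigma\leq1$. Since $n>n_0$, we have $\xi<1/a$. In particular, $\sigma^2-\xi/a>0$.

The function $\sigma-\xi-(1-\xi)(\sigma^2-\xi/a)$ is concave in $\sigma$. Its values at $\sigma=1/a$ and $\sigma=1$ are $(\frac1a-\xi)(1-\frac{1-\xi}a)$ and $(1-\xi)\xi/a$, and both are positive. So \eqref{coord} gives $t_i^2\geq1-\xi$ for all $i$.

Let $y$ be a nonnegative vector. Projecting the new vectors onto $e$, we find
$$y^T(2\lambda I+J-2A_F)y\geq\Big(\sum_i|t_i|y_i\Big)^2\geq\Big(1-\frac1a\Big)(\one^Ty)^2 .$$
Thus Lemma \ref{star} applies with $w=1/(4\lambda+2)$, and it gives $\Delta_F\leq\Delta$. \QEDB

\subsection{An Alon--Boppana type estimate}

In this subsection, $G$ and $F$ are as in Proposition \ref{tool}, and $k\geq2\Delta$. Let $V_1\cup V_2$ be the switching partition, with $|V_1|\geq|V_2|$. Both parts are nonempty, because $k>\Delta_F$. Define the integer
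$$d=|V_1|-k,\qquad\text{so that}\qquad n\leq2k+2d .$$
Call an edge \emph{inner} if it lies inside a part, and let $r(x)$ be the number of inner edges at a vertex $x$. If $S$ is the part which does not contain $x$, then $x$ has $k-r(x)$ neighbors in $S$ in the graph $G$, and $|S|-k+r(x)$ in the graph $F$. Hence
$$\deg_F(x)=|S|-k+2r(x)\leq d+2r(x),\qquad d\leq\Delta,\qquad|V_2|\geq k-\Delta .$$

For an integer $m\geq3$, let $\ell=m-2$ and $c_i=\sqrt{2/m}\,\sin\frac{(i+1)\pi}m$ for $0\leq i\leq\ell$. These numbers form the unit Perron vector of a path, so $\sum c_i^2=1$ and $\sum c_ic_{i+1}=\cos\frac\pi m$. Put
$$\varphi(x)=2\sqrt{x-1}\cos\frac\pi m+2c_0c_1\big(\sqrt x-\sqrt{x-1}\big),$$
$$L=\sum_{i=0}^{\ell}c_i\Delta_F^{i/2},\qquad M=\sum_{i=0}^{\ell-1}c_id^{i/2}.$$
If $d\geq2$, then the Cauchy--Schwarz inequality gives $L^2\leq2\Delta^\ell$ and $M^2\leq2d^{\ell-1}$.

\begin{lemma}\label{ab}
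Suppose that $d\geq2$.
\begin{enumerate}[(i)]
\item The average degree of $F$ is at least $d$, and there is a family of nonnegative vectors $y_v$ with $\sum_v\|y_v\|^2=1$, $\sum_vy_v^TA_Fy_v\geq\varphi(d)$ and $\sum_v(\one^Ty_v)^2\leq L^2$.
\item If $k-\Delta\geq96m\Delta^{m-1/2}/d$, then
$$\varphi(d)-\lambda\leq\frac{(d+\lambda)^2M^2}{\lambda(k-\Delta)} .$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We begin with a count from \cite{Gupta}. Let $R=\sum_xr(x)$. Counting the edges of $G$ between the parts from both sides gives $k(|V_1|-|V_2|)\leq R$. As $|V_1|\leq3k/2$,
$$\sum_x\deg_F(x)=nd-|V_1|(|V_1|-|V_2|)+2R\geq nd+R/2 .$$
In particular, $F$ contains a cycle. Repeatedly delete vertices of degree at most $1$. We are left with a nonempty graph $F'$ of minimum degree at least $2$, with order $n'$ and average degree $D$, say. No deletion decreases the number of edges minus the number of vertices, so $n'(D-2)\geq n(d-2)+R/2$. Hence $n'(D-d)\geq R/2$, and
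\begin{equation}\label{p}
d\leq D\leq\Delta,\qquad p:=\frac R{n'D}\leq\frac{2(D-d)}d .
\end{equation}

Following \cite{AHL,Jiang}, consider the non-backtracking random walk $x_0,\dots,x_\ell$ on $F'$ whose first step is a uniformly random directed edge. Every step is then uniformly distributed on the $n'D$ directed edges. So a given step is inner with probability at most $p$, and $\E\,r(x_i)\leq\Delta p$.

For a non-backtracking walk $\omega$ of length $i\leq\ell$ starting at $v$, let $\pi(\omega)$ be the probability that $(x_0,\dots,x_i)=\omega$. Then $\pi(\omega)=\pi(v)/\beta(\omega)$, where $\beta(\omega)\leq\Delta_F^i$ is the product of the numbers of choices at the $i$ steps. Put $g(\omega)=c_i\sqrt{\pi(\omega)}$, and for $v\in V(F')$ define
$$y_v(x)=\Big(\sum_{\omega\text{ from }v\text{ to }x}g(\omega)^2\Big)^{1/2}\leq\sum_{\omega\text{ from }v\text{ to }x}g(\omega).$$
Clearly $\sum_v\|y_v\|^2=1$.

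Fix $v$ and an edge $xx'$ of $F'$. Consider the pairs $(\omega,\omega')$ of walks from $v$, ending at $x$ and $x'$ respectively, in which one walk extends the other by one step. No walk lies in two such pairs. So $y_v(x)y_v(x')\geq\sum g(\omega)g(\omega')$ by the Cauchy--Schwarz inequality. Summing over $v$ and over the edges, we get
\begin{equation}\label{gain}
\sum_vy_v^TA_Fy_v\geq2c_0c_1\E\sqrt{\deg_{F'}(x_0)}+2\sum_{i=1}^{\ell-1}c_ic_{i+1}\E\sqrt{\deg_{F'}(x_i)-1}\geq\varphi(D).
\end{equation}
The last step uses the convexity of $x\sqrt x$ and $x\sqrt{x-1}$ on $[2,\infty)$. The function $\varphi$ is a combination of $\sqrt x$ and $\sqrt{x-1}$ with nonnegative coefficients whose sum is at least $1$. So
\begin{equation}\label{slope}
\varphi(D)\geq\varphi(d)+\frac{D-d}{2\sqrt\Delta}.
\end{equation}
Finally, a walk $\omega$ of length $i$ from $v$ satisfies
\begin{equation}\label{weight}
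\sqrt{\pi(v)}\,g(\omega)=c_i\pi(\omega)\sqrt{\beta(\omega)}\leq c_i\Delta_F^{i/2}\pi(\omega).
\end{equation}
Hence $Y_v:=\one^Ty_v\leq L\sqrt{\pi(v)}$. This proves (i).

(ii) Fix $v$. Let $S$ be the part which contains $v$ if $\ell$ is even, and the other part if $\ell$ is odd. Let $T$ be the complement of $S$. Let $U_v$ be the sum of $g(\omega)$ over the walks from $v$ of length less than $\ell$. Let $W_v$ be the same sum over the walks from $v$ of length $\ell$ which use an inner edge. All other walks end in $S$. So the sum $y_v(T)$ of the entries of $y_v$ on $T$ is at most $U_v+W_v$.

Apply Proposition \ref{tool}(ii) to $z=y_v-(Y_v/|S|)\one_S$, where $\one_S$ is the characteristic vector of $S$. We have
$$y_v^TA_F\one_S\leq\langle r,y_v\rangle+d\,y_v(T),\qquad\|z\|^2=\|y_v\|^2+\frac{2Y_vy_v(T)-Y_v^2}{|S|}.$$
Therefore
$$|S|\big(y_v^TA_Fy_v-\lambda\|y_v\|^2\big)\leq2Y_v\langle r,y_v\rangle+2(d+\lambda)Y_v(U_v+W_v)-\lambda Y_v^2 .$$
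Now $2(d+\lambda)Y_vU_v-\lambda Y_v^2\leq(d+\lambda)^2U_v^2/\lambda$, and $d+\lambda\leq2\Delta$. It follows that
\begin{equation}\label{loss}
(k-\Delta)\big(y_v^TA_Fy_v-\lambda\|y_v\|^2\big)\leq2Y_v\langle r,y_v\rangle+4\Delta Y_vW_v+\frac{(d+\lambda)^2}{\lambda}U_v^2 .
\end{equation}

We sum the three terms on the right over $v$. By \eqref{weight} and $Y_v\leq L\sqrt{\pi(v)}$,
$$\sum_vY_v\langle r,y_v\rangle\leq L^2\Delta p\leq2p\Delta^{\ell+1},\qquad\sum_vY_vW_v\leq L^2\ell p\leq2\ell p\Delta^\ell .$$
For the third term, let $\beta_i=\beta(x_0,\dots,x_i)$. As $\deg_F(x)\leq\min\{\Delta,d+2r(x)\}$, we have $\beta_i\leq d^i+2\Delta^{i-1}\sum_{j<i}r(x_j)$. So for $i<\ell$,
$$\E\beta_i\leq d^i+2ip\Delta^i\leq d^i\big(1+2\ell p(\Delta/d)^{\ell-1}\big).$$
By the equality in \eqref{weight} and the Cauchy--Schwarz inequality, $(\sum g(\omega))^2\leq c_i^2\sum\pi(\omega)\beta(\omega)$, where both sums run over the walks of length $i$ from $v$. Minkowski's inequality now gives
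$$\sum_vU_v^2\leq\Big(\sum_{i<\ell}c_i\sqrt{\E\beta_i}\Big)^2\leq M^2\big(1+2\ell p(\Delta/d)^{\ell-1}\big)\leq M^2+4\ell p\Delta^{\ell-1}.$$
We insert these bounds in \eqref{loss}, and use \eqref{gain} and $(d+\lambda)^2/\lambda\leq4\Delta^2$. The result is
$$\varphi(D)-\lambda\leq\frac{(d+\lambda)^2M^2}{\lambda(k-\Delta)}+\frac{(24\ell+4)p\Delta^{m-1}}{k-\Delta}.$$
By \eqref{p} and the assumption on $k$, the last term is at most $(D-d)/(2\sqrt\Delta)$. So (ii) follows from \eqref{slope}.
\end{proof}

\section{Some known constructions}

Let $H$ be a $d$-regular bipartite graph with two parts of size $k+d$. Its bipartite complement is $k$-regular, and its spectrum is that of $H$ with one pair $\pm d$ replaced by $\pm k$. If $\lambda_2(H)<k$, then it is connected. This gives the following lemma, which is also used in \cite{Gupta}.

\begin{lemma}\label{comp}
Let $k>\lambda$. If there is a $d$-regular bipartite graph $H$ of order $2k+2d$ with $\lambda_2(H)\leq\lambda$, then $v(k,\lambda)\geq2k+2d$.
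\end{lemma}

For $m\in\{4,6\}$ and every prime power $q$, there is a generalized $m$-gon of order $(q,q)$. Its incidence graph is $(q+1)$-regular, has order $2(1+q+\dots+q^{m-1})$, and has second largest eigenvalue $2\sqrt q\cos(\pi/m)$; see \cite[Section 6.5]{BCN}. Hence
\begin{equation}\label{gon}
v\big(k,2\sqrt q\cos(\pi/m)\big)\geq2k+2q+2\qquad\text{for }k=q^2+\dots+q^{m-1}.
\end{equation}

The next graphs come from the Kerdock codes, which also underlie de Caen's equiangular lines \cite{deCaen}. They show that $n_0=(8+o(1))\lambda^4$ is asymptotically best possible in Theorem \ref{main}(ii).

\begin{lemma}\label{mub}
Let $\lambda\geq2$ be a power of $2$, and let $k=(2\lambda^2-1)(2\lambda^2-\lambda)$. Then
$$v(k,\lambda)\geq8\lambda^4=2k+4\lambda^3+4\lambda^2-2\lambda .$$
\end{lemma}

\begin{proof}
There are $2\lambda^2+1$ orthonormal bases of $\mathbb R^{4\lambda^2}$ such that vectors from different bases have inner product $\pm1/(2\lambda)$ \cite{CCKS}. Fix a vector $u$ in one basis, and discard that basis. Choose the signs of the other $8\lambda^4$ vectors so that their inner products with $u$ are positive. Join two of them if their inner product is negative, and call this graph $G$.

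The vectors of each basis sum to $2\lambda u$. So the inner products of a vertex with the vectors of another basis sum to $1$, and exactly $2\lambda^2-\lambda$ of them are negative. Hence $G$ is $k$-regular. The Gram matrix is $I+(J-K-2A_G)/(2\lambda)$, where $K$ is block diagonal with all-ones blocks. Both it and $K$ are positive semidefinite, so $\lambda_2(G)\leq\lambda<k$.
\end{proof}

\section{Proof of the main theorem}

Note that $2\Delta\leq n_0/2\leq4\Delta^2$ and $\sqrt\Delta\leq2\lambda$ for all $\lambda\geq1$.

\vspace{0.2cm}
\noindent{\bf Proof of Theorem \ref{main}.}
(i) We have $k>\lambda\geq2\sqrt{s-1}$ and $k+s\geq s(s-1)$. Apply Lemma \ref{comp} with $d=s$. For $H$, take a perfect matching if $s=1$, a cycle if $s=2$, and the graph of Proposition \ref{ram} if $s\geq3$.

(ii) Let $G$ be a $k$-regular graph of order $n>\max\{2k,n_0\}$ with $\lambda_2(G)\leq\lambda$. We use the notation of Section 2.1 and put $\tau=n-2k+2\lambda$. Let $F$ be the graph of Proposition \ref{tool}. The matrix $P$ is similar to $2\lambda I+J-2A_F$, so
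$$\mu\geq n+2\lambda-2\Delta>\tau .$$
Hence the eigenvector $t$ is orthogonal to $\one$. The vector $u=\sum_jp_j$ satisfies $\langle p_j,u\rangle=\tau$, $\|u\|^2=n\tau$ and $\langle u,e\rangle=0$. So Lemma \ref{bessel} gives $\tau\mu\leq bn/2$, which is Balla's bound on the smallest eigenvalue of $G$ \cite{Balla}. Therefore
$$\tau\leq\frac b2+\frac{b(\Delta-\lambda)}{n-2(\Delta-\lambda)}.$$
As $\Delta-\lambda\leq(b-4)/3$, we have $(b+2)(\Delta-\lambda)<b(b-1)/2<n$. So $\tau<b/2+1$, that is, $n<2k+2\lambda^2+1$. This means that $n\leq2k+\lceil2\lambda^2\rceil$.

(iii) Here $k\geq n_0/2\geq s(s-2)$, so (i) gives the lower bound. Suppose that $G$ is a $k$-regular graph of order $n>2k+2s$ with $\lambda_2(G)\leq\lambda$. Then Section 3.3 applies, with $d\geq s+1>\lambda$. Since
$$k-\Delta\geq24m^3\Delta^{m-1}\geq192m\Delta^{m-1}\geq96m\Delta^{m-1/2}/d,$$
Lemma \ref{ab}(ii) gives
$$\varphi(d)-\lambda\leq\frac{4\Delta^2\cdot2\Delta^{m-3}}{24\lambda m^3\Delta^{m-1}}=\frac1{3\lambda m^3}.$$
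On the other hand, $2\sqrt{d-1}\cos(\pi/m)\geq\lambda$ and $c_0c_1\geq\frac2m\sin^2\frac\pi m\geq8/m^3$. So
$$\varphi(d)-\lambda\geq\frac{c_0c_1}{\sqrt d}\geq\frac4{\lambda m^3},$$
a contradiction. \QEDB

\section{The behavior of $v(k,\lambda)$ for intermediate valencies}

We now let $k$ grow like a fixed power of $\lambda$.

\begin{theorem}\label{middle}
Let $m\geq4$ be an integer, and write $\lambda=2\sqrt q\cos(\pi/m)$, where $\lambda\geq1$.
\begin{enumerate}[(i)]
\item There is a constant $C_m$, depending only on $m$, such that $v(k,\lambda)\leq2k+2q+C_m\lambda$ for all $k\geq C_m\lambda^{2m-3}$.
\item If $q$ is an integer which is sufficiently large in terms of $m$, then $v(k,\lambda)\leq2k+2q+2$ for all $k\geq q^{m-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
All implied constants depend only on $m$. Let $G$ be a $k$-regular graph of order $n>2k+2q+2$ with $\lambda_2(G)\leq\lambda$. Suppose that $k/\lambda^{2m-3}$ is sufficiently large in terms of $m$. Then $k\geq n_0/2$, so Section 3.3 applies, with $d>q+1>\lambda^2/4$. As $\Delta^{m-1/2}/d=O(\lambda^{2m-3})$, the hypothesis of Lemma \ref{ab}(ii) holds. We obtain
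$$2\big(\sqrt{d-1}-\sqrt q\big)\cos\frac\pi m\leq\varphi(d)-\lambda=O(\lambda^{2m-3}/k)=O(1).$$
Hence $d\leq q+O(\lambda)$, which proves (i).

In (ii), the ratio $k/\lambda^{2m-3}$ tends to infinity with $q$. So the argument above applies, and it gives $q+2\leq d\leq(1+o(1))q$. Thus
$$\varphi(d)-\lambda\geq\frac{\cos(\pi/m)+c_0c_1-o(1)}{\sqrt q}.$$
Since $c_{\ell-1}=c_1=2c_0\cos(\pi/m)$, Lemma \ref{ab}(ii) gives
$$\varphi(d)-\lambda\leq(1+o(1))\frac{c_1^2q^{m-1}}{\lambda k}\leq\frac{c_0c_1+o(1)}{\sqrt q}.$$
For large $q$, these two bounds contradict each other.
\end{proof}

\noindent{\bf Proof of Theorem \ref{polygon}.}
Combine Theorem \ref{middle}(ii) for $m=4$ and $m=6$ with \eqref{gon}. \QEDB

\vspace{0.2cm}
Let $K(\lambda)$ be the least integer such that $v(k,\lambda)=2k+2\lfloor\lambda^2/4\rfloor+2$ for all $k\geq K(\lambda)$. For large $\lambda$, there is a prime $q$ with $\lambda^2/4<q\leq\lambda^2/3$. Then \eqref{gon} with $m=6$ shows that $K(\lambda)>(\lambda/2)^{10}$. So the exact formula does not extend to all $k\geq n_0/2$. For large integers $\lambda$, Theorem \ref{main}(iii) gives $K(\lambda)\leq\lambda^{O(\lambda)}$. We have not been able to close this gap.

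\begin{problem}
Is $K(\lambda)$ bounded by a polynomial in $\lambda$ when $\lambda$ runs over the positive integers?
\end{problem}

\section{An application}

It is known that $v(k,1)=2k+2$ for $k\geq11$ \cite[Theorem 3.2]{CKNV}, and that $v(k,\sqrt2)=2k+2$ for $k\geq13$ \cite{Gupta}. Both results depend on classification theorems. Our tools give a similar result for $\lambda=2$ directly.

\begin{theorem}\label{two}
We have $v(k,2)=2k+4$ for all $k\geq136$.
\end{theorem}

\begin{proof}
The lower bound is Theorem \ref{main}(i). For $\lambda=2$, we have $n_0=276$ and $\Delta=7$. Suppose that $G$ is a $k$-regular graph of order $n\geq2k+5\geq277$ with $\lambda_2(G)\leq2$. Then Section 3.3 applies with $d\geq3$, and $F$ has average degree at least $3$. For a nonnegative vector $y$, Proposition \ref{tool}(ii) with $z=y-\frac1n(\one^Ty)\one$ gives
$$y^TA_Fy\leq2\|y\|^2+\frac{2\Delta_F-5}{277}(\one^Ty)^2 .$$
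Lemma \ref{star} with $w=9/277$ shows that $\Delta_F\leq4$. Now take $m=4$ in Lemma \ref{ab}(i). Then $L\leq\frac12+\sqrt2+2<4$. Summing the displayed inequality over the vectors $y_v$, we get
$$2.22<\frac{\sqrt3+\sqrt2}{\sqrt2}=\varphi(3)\leq2+\frac{3\cdot16}{277}<2.18,$$
a contradiction.
\end{proof}

\begin{remark}
The McLaughlin graph is $112$-regular, has $275$ vertices, and has second largest eigenvalue $2$ {\rm \cite{BCN}}. So $113\leq K(2)\leq136$.
\end{remark}

\end{document}
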